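\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\normalfont(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Zappa's inequality and Stanley-Reisner degenerations}
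\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zappa proved that a smooth surface degenerating to a union of planes with the simplest singularities satisfies $K^2\leq 8\chi+1$. We show that this inequality fails, by an arbitrarily large amount, for surfaces degenerating to Stanley-Reisner schemes. The proof rests on a general procedure that turns a semistable degeneration with rational strata and a suitable polarization into a Stanley-Reisner degeneration. In the opposite direction, mixed Hodge theory rules out all ball quotients with $p_g>0$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. A simplicial complex $\Delta$ on $r+1$ vertices determines a Stanley-Reisner ring $\CC[\Delta]$ and a reduced union of coordinate subspaces $Y_\Delta=\Proj\CC[\Delta]\subseteq\PP^r$.

\begin{definition}
A \textbf{Stanley-Reisner degeneration} is a flat family $\XX\subseteq\PP^r\times T$ over a smooth connected pointed curve $(T,0)$ such that $\XX_0=Y_\Delta$ for some $\Delta$ and all other fibers are smooth and connected. Each of these other fibers is said to \textbf{admit} a Stanley-Reisner degeneration.
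\end{definition}

Degenerating a surface to a union of planes is a classical way to compute its invariants. It goes back to Zappa, and it was put on a modern footing by Calabri, Ciliberto, Flamini and Miranda \cite{CCFM,CCFMgenus}. The best known consequence of the method is a restriction on the signature $K^2-8\chi$, where $\chi=\chi(\OO)$. To state it, call a point of a union of planes an $R_n$-point (respectively an $E_n$-point) if the surface is locally the Stanley-Reisner cone over a path (respectively a cycle) with $n$ edges.

\begin{thm}[\cite{Zappa,CCFM}]\label{Zappa_thm}
Suppose that a smooth surface degenerates in $\PP^r$ to a union of planes which, apart from ordinary double lines, has only $R_3$-, $E_3$-, $E_4$- and $E_5$-points. Then $K^2\leq 8\chi+1$.
\end{thm}

Zappa treated $R_3$- and $E_3$-points, and he suggested that the inequality should hold much more generally. It does not hold for all surfaces, as the examples of Kodaira \cite{Kodaira} and Atiyah \cite{Atiyah} show. One may therefore read it as an obstruction to degenerating a surface to planes, and ask how much it depends on the list of singularities. All the singularities in Theorem~\ref{Zappa_thm} are of Stanley-Reisner type. For arbitrary Stanley-Reisner degenerations, $q$ and $p_g$ are still combinatorial, being the Betti numbers of $\Delta$. To our knowledge, the following has remained open.

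\begin{question}\label{main_question}
Does every surface admitting a Stanley-Reisner degeneration satisfy $K^2\leq 8\chi+1$?
\end{question}

We show that the answer is no, and that no other additive constant works.

\begin{thm}\label{main}
For every $d\geq1$ there is a minimal surface of general type with
$$
K^2=368d\quad\text{ and }\quad\chi=44d
$$
that admits a Stanley-Reisner degeneration. In particular, $K^2-8\chi=16d$.
\end{thm}

These cannot be Gr\"obner degenerations. Ramkumar \cite[Theorem 1.6]{Ramkumar} proved, by comparing weights, that a smooth variety with a square-free initial ideal has $H^i(\OO)=0$ for $i>0$. His argument places no such restriction on a singular surface whose groups $H^i(\OO)$ already have weight zero. We therefore proceed in two stages. We first degenerate to a normal crossing surface with rational strata, and we then degenerate that surface isotrivially.

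By a \emph{semistable degeneration} we mean a flat projective morphism $\XX\to T$ with connected fibers, smooth away from $0$, such that $\XX$ is a smooth threefold and $\XX_0$ is a reduced simple normal crossing (snc) divisor.

\begin{definition}\label{totally_rational}
A semistable degeneration is \textbf{totally rational} if it carries a relatively ample line bundle $L$ such that every component $V$ of $\XX_0$ satisfies the following.
\begin{enumerate}
\item $V$ is rational, and its double curves are contained in an snc divisor $D_V$ of rational curves.
\item The components of $D_V$ span $\Pic(V)_\QQ$, and $L|_V$ is a $\QQ$-linear combination of them in which all coefficients are positive.
\end{enumerate}
\end{definition}

\begin{thm}\label{criterion}
If $\XX\to T$ is totally rational, then there is a Stanley-Reisner degeneration whose smooth fibers are isomorphic to fibers of $\XX\to T$.
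\end{thm}

The idea is to subtract the curves of $D_V$ from the polarization one at a time. Each subtraction splits off a scroll, and in the end $V$ carries the trivial line bundle and collapses to a point. The two elementary steps are classical: deformation to the normal cone \cite[Chapter 5]{Fulton}, and the degeneration of a rational scroll to a smaller scroll and a plane. We obtain Theorem~\ref{main} by constructing a totally rational degeneration of a Kodaira fibration.

Since the signature is not an obstruction, one may wonder whether there is any. Weights provide one. The following is a short consequence of a theorem of Steenbrink \cite{Steenbrink}.

\begin{thm}\label{Hodge}
The limit mixed Hodge structures on $H^1$ and $H^2$ of a Stanley-Reisner degeneration of surfaces are of Hodge-Tate type. In particular, a minimal surface of general type with $K^2=9\chi$ and $p_g>0$ admits no Stanley-Reisner degeneration.
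\end{thm}

In the degenerations that we construct, a line may lie on more than two planes (Example~\ref{ex_book}). Thus we do not decide whether Theorem~\ref{Zappa_thm} extends to all Zappatic surfaces in the sense of \cite{CCFM}, which have normal crossings in codimension one. Section~\ref{Examples} illustrates the construction.

\section*{Future Directions}
Theorem~\ref{main} gives surfaces with $K^2/\chi=92/11$, while the Bogomolov-Miyaoka-Yau inequality bounds this ratio by $9$.

\begin{question}
What is the supremum of $K^2/\chi$ over all minimal surfaces of general type that admit a Stanley-Reisner degeneration? Are there simply connected ones of positive signature?
\end{question}

\section{Configurations and face rings}
This section sets up the gluing and specialization arguments that we need. The line bundles that occur are nef but usually not ample, so we keep track of section rings rather than embeddings.

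\begin{definition}
A \textbf{configuration} is a finite partially ordered set of smooth connected projective varieties of dimension at most two, called \textbf{strata}. It comes with compatible closed embeddings $Y'\subsetneq Y$ for $Y'<Y$, and with nef line bundles $L_Y$ compatible with restriction. We require that the proper substrata of each $Y$ are distinct, that their union $\partial Y$ is an snc divisor, and that the intersection of two of them is the union of their common substrata.
\end{definition}

Attach each $Y$ along $\partial Y$, in order of increasing dimension. These are pushouts along closed immersions \cite{Ferrand}, and they produce a reduced proper scheme $Z$ with a line bundle $L$. The sheaf $\OO_Z$ has a filtration with quotients $\OO_Y(-\partial Y)$. We denote the configuration by $(Z,L)$. For example, a projective snc surface is obtained in this way from its components, double curves and triple points. The scheme $Z$ is unchanged if we declare further points or curves to be strata.

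\begin{remark}\label{gluing}
The same construction works in families. Suppose that each stratum $Y$ is replaced by a flat projective family $\mathcal Y\to\bA^1$, with compatible embeddings and line bundles. Suppose also that each $\partial\mathcal Y$ is a flat family of nodal curves or of reduced points, glued from the families of the substrata. Then the ideal of $\partial\mathcal Y$ is flat over $\bA^1$ and restricts to the ideal of the boundary in each fiber. The filtration above shows that the glued family is flat and that its fibers are obtained by gluing the fibers.
\end{remark}

\begin{notation}
We put $R(Z,L)=\CC\oplus\bigoplus_{k\geq1}H^0(Z,L^k)$. We write $(Z,L)\rightsquigarrow(Z',L')$ if there is a flat proper family over $\bA^1$, with a line bundle, whose fiber over $0$ is $(Z',L')$ and whose other fibers are isomorphic to $(Z,L)$.
\end{notation}

\begin{definition}
A pair $(Z,L)$ \textbf{tends to} a simplicial complex $\Delta$ if
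\begin{enumerate}
\item $H^i(Z,L^k)=0$ for all $i,k\geq1$;
\item $R(Z,L)$ is generated in degree one;
\item $Y_\Delta$ lies in the closure of the $\mathrm{PGL}$-orbit of $\Proj R(Z,L)$ in the Hilbert scheme.
\end{enumerate}
\end{definition}

\begin{lemma}\label{specialize}
If $(Z,L)\rightsquigarrow(Z',L')$ and $(Z',L')$ tends to $\Delta$, then $(Z,L)$ tends to $\Delta$.
\end{lemma}
\begin{proof}
Let $(\mathcal Z,\mathcal L)$ be the family. Condition (i) for $Z$ follows from semicontinuity. Hence for $k\geq1$ the $\CC[t]$-module $\mathcal R_k=H^0(\mathcal Z,\mathcal L^k)$ is free and commutes with base change. The map $\Sym^k\mathcal R_1\to\mathcal R_k$ is surjective at $t=0$, and so it is surjective at some $t\neq0$. This gives (ii). Thus $\Proj\mathcal R$ is a flat family in $\PP^r\times\bA^1$, and $\Proj R(Z',L')$ lies in the orbit closure of $\Proj R(Z,L)$. This gives (iii).
\end{proof}

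By a \textbf{complex of simplices} we mean a finite cell complex $K$ whose closed cells are embedded simplices, glued along faces. Different cells may have the same vertices. The \textbf{face ring} $A_K$ consists of the compatible collections of polynomials, one for each cell, in variables indexed by the vertices of that cell (cf.\ \cite{Stanley}).

\begin{lemma}\label{Veronese}
Suppose that $\dim K\leq2$. Then the third Veronese subring of $A_K$ is generated in degree one, and its ideal has a square-free monomial initial ideal with respect to some weight.
\end{lemma}
\begin{proof}
Let $m$ be a lattice point in the cone over $K$. Thus $m$ consists of a cell $\sigma_m$ and a positive integer for each vertex of $\sigma_m$. Let $\theta_m\in A_K$ be the corresponding monomial on the cells containing $\sigma_m$, and zero on the other cells. Together with $1$, these elements form a basis. The product $\theta_m\theta_{m'}$ is the sum of the elements $\theta_{m+m'}$, computed in each minimal cell that contains both $\sigma_m$ and $\sigma_{m'}$.

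Let $\Delta$ be obtained from $K$ by dividing each edge into three equal parts and then coning each triangle from its barycenter. Every simplex of $\Delta$ has a vertex in the relative interior of the smallest cell of $K$ containing it. It is therefore determined by its vertices, and $\Delta$ is a simplicial complex. The vertices of $\Delta$ are the lattice points of degree three, and the simplices of $\Delta$ are unimodular.

Let $\psi$ be the function on the cone over $K$ that is linear on the cones of $\Delta$, with value $0$ at the old vertices, $-1$ at the new vertices on edges, and $-3$ at the barycenters. On the cone over each cell, $\psi$ is convex and its domains of linearity are the cones of $\Delta$. Indeed, the two kinds of interior walls require $-1-1>-3+0$ and $0-1>2(-1)$. Now filter the Veronese subring by giving $\theta_m$ weight $\psi(m)$. In the associated graded ring, $\theta_m\theta_{m'}$ equals $\theta_{m+m'}$ if $m$ and $m'$ lie in a common cone of $\Delta$, and it vanishes otherwise. This ring is $\CC[\Delta]$, and both assertions follow.
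\end{proof}

\section{Scrolls and planes}
In this section we break a configuration of rational surfaces into planes and prove Theorem~\ref{criterion}. The order in which curves are removed is supplied by the following lemma.

\begin{lemma}\label{nef_chain}
Let $D=C_1+\cdots+C_r$, with $r\geq2$, be a connected reduced divisor on a smooth projective surface, with $C_1^2\geq0$. Let $H=\sum a_iC_i$ be an ample divisor with all $a_i>0$. For $k\gg0$ there are nef divisors
$$
0=E_0,\ E_1,\ \dots,\ E_N=kH-D
$$
such that each $E_m-E_{m-1}$ is one of the curves $C_i$.
\end{lemma}
\begin{proof}
An effective divisor supported on $D$ is nef if it has non-negative degree on every $C_i$. Let $c=\max_i\sum_j|C_i\cdot C_j|$. Reorder $C_2,\dots,C_r$ so that each of them meets an earlier curve, and put $n_i=c(c+1)^{r-i}$.

Starting from $0$, add $C_1$ a total of $n_1$ times, then add $C_2$ a total of $n_2$ times, and so on. Let $E$ be a partial sum. Then $E\cdot C_1\geq0$, and $E\cdot C_i\geq0$ if $C_i$ does not occur in $E$. If $i>1$ and $C_i$ occurs in $E$, then $E\cdot C_i\geq n_{i-1}-cn_i=n_i$. Hence all partial sums are nef. The last one, $A=\sum n_iC_i$, has degree at least $c$ on every $C_i$. For $i=1$ this holds because $C_1$ meets $C_2$.

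For $k\gg0$ the divisor $G=kH-D$ satisfies $G\geq A$ and $G\cdot C_i\geq c$ for all $i$. Thus $G_\lambda=(1-\lambda)A+\lambda G$ has degree at least $c$ on every $C_i$ when $0\leq\lambda\leq1$. Follow the increasing divisors $\lfloor G_\lambda\rfloor$ from $A$ to $G$, adding one curve at a time at each jump. Every divisor that we meet differs from some $G_\lambda$ by a divisor with coefficients in $[0,1]$, and so it is nef.
\end{proof}

\begin{notation}\label{Rees}
We write $\PP(\mathcal E)=\Proj\Sym\mathcal E$, and we always equip it with $\OO(1)$. Let $M$ be a line bundle on $Y$ and let $W\subseteq Y$ be closed. On $Y\times\bA^1$ we put
$$
M[W]=(I_W,t)\cdot M.
$$
This is a line bundle if $W=\emptyset$ or $W=Y$. If $W$ is a divisor with local equation $s$, then $M[W]$ is a quotient of $M\oplus M(-W)$, with local generators $u\mapsto t$ and $v\mapsto s$ and the single relation
\begin{equation}\label{relation}
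su=tv.
\end{equation}
In this case $\PP(M[W])$ is the deformation to the normal cone of $W$. Its special fiber is the union of $(Y,M(-W))$ and the $\PP^1$-bundle $\PP(M|_W\oplus M(-W)|_W)$.
\end{notation}

We now describe a class of configurations that is preserved by such degenerations.

\begin{definition}\label{scaffold}
A \textbf{scaffold} is a configuration whose strata are divided into \emph{basic strata} and \emph{joins}, as follows.
\begin{enumerate}
\item The basic strata are points, rational curves called \textbf{spines}, and rational surfaces called \textbf{cores}. Their substrata are basic. The connected components of their union are called \textbf{blocks}, and every core is a block.
\item The joins are lines, triangles and scrolls. A \textbf{line} is $\PP(L_p\oplus L_q)$, and its proper substrata are the points $p$ and $q$. A \textbf{triangle} is $\PP(L_p\oplus L_q\oplus L_r)$, and its proper substrata are its three coordinate lines and three coordinate points. A \textbf{scroll} is $\PP(L_A\oplus L_B)$, where the spines $A$ and $B$ are identified with a common $\PP^1$. Its proper substrata are its ends $A$ and $B$, their substrata, and some rulings, which are lines.
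\item The two ends of a line or a scroll lie in different blocks.
\item Call a point a \textbf{junction} if it lies on at least two spines and in no core. Every line that lies in two scrolls has a junction as an endpoint.
\end{enumerate}
\end{definition}

\begin{lemma}\label{collar}
Let $(Z,L)$ be a configuration with rational strata such that $L_V(-\partial V)$ is nef for every surface $V$. Then $(Z,L)\rightsquigarrow(Z',L')$, where $Z'$ is a scaffold with cores $(V,L_V(-\partial V))$. The spines outside the cores are the curves of $Z$, with their original line bundles.
\end{lemma}
\begin{proof}
For a surface $V$ take the family $\PP(L_V[\partial V])$. For a curve or a point $Y$ take the constant family $\PP(tL_Y)$. The boundaries are constant, so Remark~\ref{gluing} applies. By Notation~\ref{Rees}, the surface $V$ is replaced by $(V,L_V(-\partial V))$ together with one scroll for each curve of $\partial V$. This scroll joins the copy of the curve in the core to the original curve. Two scrolls share a ruling only over a node of $\partial V$, and the outer endpoint of such a ruling is a junction.
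\end{proof}

\begin{lemma}\label{cut}
Let $(Z,L)$ be a scaffold, and let $W$ be one of the following:
\begin{enumerate}[label=\normalfont(\alph*)]
\item a spine in a core $V$ such that $L_V(-W)$ is nef;
\item a point stratum outside the cores such that $L$ has positive degree on every spine through it.
\end{enumerate}
Then $(Z,L)\rightsquigarrow(Z',L')$ for a scaffold $Z'$ with the same cores. In case {\rm(a)}, $L_V$ is replaced by $L_V(-W)$, there is one new block consisting of a single spine, and the other blocks are unchanged. In case {\rm(b)}, the spines through $W$ are separated from each other at $W$, the degree of each of them drops by one, and $W$ becomes a block.
\end{lemma}

We call this operation \textbf{cutting} along $W$.

\begin{proof}
Call a spine $A\neq W$ \emph{active} if $P_A=A\cap W$ is non-empty. We may assume that, in each scroll with an active end $A$, the rulings through $P_A$ are strata. If one is not, declare it and its other endpoint to be strata.

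To a basic stratum $Y$ attach the sheaf $\mathcal L_Y=L_Y[W\cap Y]$ and the family $\PP(\mathcal L_Y)$. To a line, a triangle and a scroll attach the families
$$
\PP(\mathcal L_p\oplus\mathcal L_q),\qquad \PP(\mathcal L_p\oplus\mathcal L_q\oplus\mathcal L_r),\qquad \PP(\mathcal L_A\oplus\mathcal L_B).
$$
Restriction to a basic substratum and projection to a summand are surjections of these sheaves. They induce compatible closed embeddings. The families are constant except in the following three cases.

\emph{An active spine $A$.} The family is the blow-up of $A\times\bA^1$ at $P_A\times\{0\}$. Its special fiber consists of $(A,L_A(-P_A))$ and one line for each $p\in P_A$. This line joins the old stratum $p$ to a new point stratum $p'\in A$.

\emph{A scroll with an active end $A$.} By Definition~\ref{scaffold}(iii), the other end $B$ is disjoint from $W$. So the family is the hypersurface \eqref{relation} in a $\PP^2$-bundle with fiber coordinates $u,v,w$, where $s$ is an equation of $P_A$. Its special fiber $su=0$ consists of the scroll $\PP(L_A(-P_A)\oplus L_B)$ and one triangle for each $p\in P_A$. The sides of this triangle are the old ruling $v=0$, the new ruling $u=0$, and the line $w=0$ from $p$ to $p'$.

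\emph{The core $V$ in case {\rm(a)}.} The special fiber consists of $(V,L_V(-W))$ and a new scroll. The ends of this scroll are the old stratum $W$ and a new copy of $W$ inside $V$. The lines split off from the active spines are rulings of it.

In each case the boundary is a flat family of nodal curves or of reduced points, so Remark~\ref{gluing} applies. The description of the special fiber gives the assertions about blocks and line bundles. It also gives conditions (i)--(iii) of Definition~\ref{scaffold}, because blocks are split but never merged, and each new line or scroll either joins $W$ to the rest of its old block or runs parallel to an old one.

For (iv), note that each new line lies in at most one scroll. An old line that lies in two scrolls ends at a junction. This point remains a junction unless it is $W$. If it is $W$, the line has been replaced by a new ruling in every scroll that contained it.
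\end{proof}

\begin{prop}\label{final}
Let $(Z,L)$ be a scaffold without junctions such that $L$ is trivial on all basic strata. Then $(Z,L^3)$ tends to a simplicial complex.
\end{prop}
\begin{proof}
Each block is a rational surface, a rational curve or a point, and each line lies in at most one scroll. Let $K$ be the complex with one vertex for each block, one edge for each scroll and for each line lying in no scroll, and one two-cell for each triangle. Here a ruling is assigned the edge of its scroll. By Definition~\ref{scaffold}(iii), $K$ is a complex of simplices. Trivialize $L$ on each block. This identifies each line with $\PP^1$, each triangle with $\PP^2$, and each scroll with $A\times\PP^1$, where $L$ is pulled back from the second factor.

Let $Z^0$ be the union of the blocks, and let $Z^1$ be the union of $Z^0$ with the lines and scrolls. The inclusions $Z^0\subseteq Z^1\subseteq Z$ give a filtration of $L^k$. Its quotients are direct sums of the sheaves
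$$
\OO_{\text{block}},\qquad \OO_{\PP^1}(k-2),\qquad \OO_A\boxtimes\OO_{\PP^1}(k-2),\qquad\OO_{\PP^2}(k-3).
$$
For $k\geq1$ none of these has higher cohomology, so neither does $L^k$. A section of $L^k$ is constant on each block, and on each scroll it is pulled back from $\PP^1$. Hence $R(Z,L)=A_K$, and Lemma~\ref{Veronese} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $V$ be a component of $Z=\XX_0$. Since $V$ is rational, it has a base point free linear system of smooth rational curves, namely the lines of $\PP^2$ or the fibers of a ruling. Add a general member $F$ to $D_V$. Because the old components span $\Pic(V)_\QQ$, the class $L|_V-\epsilon F$ is still a positive combination of them for small $\epsilon>0$. So Definition~\ref{totally_rational} continues to hold. Now $D_V$ contains a curve with $F^2\geq0$, and it is connected because it supports an ample divisor.

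View $Z$ as a configuration with $\partial V=D_V$. After replacing $L$ by a power, Lemma~\ref{nef_chain} gives a chain of nef divisors from $0$ to $L_V(-\partial V)$ on every $V$. We may also assume that the degree of $L$ on each curve is at least the number of point strata on it.

Apply Lemma~\ref{collar}, and then make three rounds of cuts.
\begin{enumerate}
\item In each core, cut along the curves of its chain in reverse order. Then $L$ is trivial on the cores. These cuts create no junctions and do not affect the original curves of $Z$.
\item Cut along each junction. This is possible by our assumption on degrees.
\item As long as some spine has positive degree, cut along a point on it.
\end{enumerate}
The result satisfies the hypotheses of Proposition~\ref{final}. By Lemma~\ref{specialize}, applied to the third powers of the line bundles, $(Z,L^3)$ tends to some $\Delta$.

Since $L$ is ample on $Z$, it follows that $L^3$ is very ample on $Z$, with $H^1(Z,L^3)=0$. After shrinking $T$, it embeds $\XX$ in $\PP^r\times T$. The projective translates of the fibers $\XX_t$ with $t\neq0$ form a constructible subset of the Hilbert scheme. Its closure contains the orbit of $Z$, and hence contains $Y_\Delta$. A curve through $Y_\Delta$ whose general point lies in this subset gives the required family.
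\end{proof}

\section{Kodaira fibrations and Hodge structures}
In this section we construct a totally rational degeneration of positive signature and prove the remaining theorems. The surface is a double cover of a product of curves, as in \cite{Kodaira,Atiyah}. Covers of the square of a genus two curve with the same degree and invariants were studied by Causin and Polizzi \cite{CP}. What matters here is a choice of the double cover that is adapted to a decomposition into pairs of pants.

\begin{notation}
Let $\Sigma$ be a curve of genus two. Choose a simple closed curve $\gamma$ that separates $\Sigma$ into one-holed tori $\Sigma_1$ and $\Sigma_2$, and non-separating simple closed curves $\ell_i\subseteq\Sigma_i$. Then $\Pi_i=\Sigma_i\setminus\ell_i$ is a pair of pants. We identify it topologically with $\PP^1\setminus\{0,1,\infty\}$, so that $\gamma$ corresponds to $1$ and $\ell_i$ corresponds to $0$ and $\infty$.

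Let $f_i:B_i\to\Sigma$ be the \'etale cover of degree four defined by
$$
H_1(\Sigma,\ZZ)=H_1(\Sigma_1,\ZZ)\oplus H_1(\Sigma_2,\ZZ)\longrightarrow H_1(\Sigma_i,\ZZ/2).
$$
The \textbf{pieces} of $B_i$ are the components of $f_i^{-1}(\Pi_1\cup\Pi_2)$. Over $\Pi_i$ there are two pieces. Each is a copy of $Q=\PP^1\setminus\{0,\pm1,\infty\}$, mapping by $u\mapsto u^2$. Over the other pair of pants there are four pieces, each mapping isomorphically. In $B_i$, the lifts of $\ell_i$ have degree two and the lifts of $\gamma$ have degree one. Finally, let $\Gamma\subseteq B_1\times B_2$ be the preimage of the diagonal of $\Sigma\times\Sigma$. It is a smooth curve.
\end{notation}

\begin{lemma}\label{cover}
There is a double cover $X\to B_1\times B_2$, branched along $\Gamma$, with the following property. Let $\{i,j\}=\{1,2\}$, let $y$ lie in a piece of $B_j$, and restrict the cover to the copy of $B_i$ over $y$. Then
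\begin{enumerate}
\item its monodromy along each lift of $\ell_i$ is trivial;
\item its monodromy along each lift of $\gamma$ is trivial if $f_j(y)\in\Pi_i$, and non-trivial if $f_j(y)\in\Pi_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha_i,\beta_i\in H^1(\Sigma,\ZZ)$ be a symplectic basis of the summand belonging to $\Sigma_i$. The class of the diagonal is the sum of the two fiber classes and the terms $\pm(\alpha_i\otimes\beta_i-\beta_i\otimes\alpha_i)$ for $i=1,2$. The fiber classes become divisible by four on $B_1\times B_2$. The classes $f_i^*\alpha_i$ and $f_i^*\beta_i$ are divisible by two. Hence the class of $\Gamma$ is even, so $\OO(\Gamma)$ has a square root and a double cover exists.

Take $i=1$. For a lift $e\subseteq B_1$ of $\ell_1$, $\ell_2$ or $\gamma$, let $a(e,y)\in\ZZ/2$ be the monodromy along $e\times\{y\}$. Fix $y_0\in B_2$ over $\Pi_1$. Each piece of $B_1\times\{y_0\}$ meets $\Gamma$ in two points or in none. So the sum of the $a(e,y_0)$ over the boundary of each piece vanishes. These boundaries generate the relations among the classes of the curves $e$ in $H_1(B_1,\ZZ/2)$. Therefore $e\mapsto a(e,y_0)$ is induced by a class in $H^1(B_1,\ZZ/2)$. After twisting the cover by this class, we have $a(e,y_0)=0$ for all $e$.

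Now move $y$ along a path in $B_2$. When $f_2(y)$ crosses $f_1(e)$, the cylinder swept out by $e$ meets $\Gamma$ in $\deg(e\to f_1(e))$ points. So $a(e,y)$ changes by this degree. Since $\gamma$ separates $\Sigma$, this gives (i) and (ii) for $i=1$. The case $i=2$ is arranged in the same way, by twisting with a class in $H^1(B_2,\ZZ/2)$. This second twist does not change the numbers $a(e,y)$.
\end{proof}

\begin{remark}\label{invariants}
The curves $B_i$ have genus five, and $\Gamma$ is \'etale of degree $16$ over $\Sigma$. Writing $K$ for the canonical class of $B_1\times B_2$, we have $K^2=128$, $K\cdot\Gamma=64$, and $\Gamma^2=e(\Gamma)=-32$. Thus
$$
K_X^2=2\left(K+\tfrac12\Gamma\right)^2=368,\qquad c_2(X)=2\cdot64+32=160,\qquad\chi(\OO_X)=44.
$$
The class $K+\frac12\Gamma$ has positive degree on every curve and positive square, so $K_X$ is ample. The projection $X\to B_1$ is a Kodaira fibration.
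\end{remark}

\begin{definition}
A smooth connected surface $O$ is \textbf{elementary} if it is the complement, in a smooth projective rational surface $V$, of a union of rational curves that span $\Pic(V)_\QQ$.
\end{definition}

This property does not depend on the choice of a smooth compactification with divisorial boundary. The complement of a union of rational curves in $\bA^2$ is elementary.

Let $U_{ij}=\Pi_i\times\Pi_j$ for $i\neq j$, and let $U_{ii}$ be the complement of the diagonal in $\Pi_i\times\Pi_i$. We view these as algebraic surfaces by means of the identifications $\Pi_i=\PP^1\setminus\{0,1,\infty\}$. The map $X\to\Sigma\times\Sigma$ restricts to a finite covering space of each $U_{ij}$, and this covering space inherits an algebraic structure.

\begin{prop}\label{pieces}
Every connected component $O$ of each of these covering spaces is elementary.
\end{prop}
\begin{proof}
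Suppose first that $i\neq j$. Then $O$ is a component of an \'etale double cover $z^2=gh$ of a product of two pieces, where $g$ and $h$ are units on the two factors. Each of them has odd order at an even number of punctures. This number is at most two. That is automatic for a pair of pants, and for $Q$ it follows from Lemma~\ref{cover}(i). So there are coordinates $\xi,\eta$ on the factors such that, modulo squares, $g\in\{1,\xi\}$ and $h\in\{1,\eta\}$. If $g=1$ or $h=1$, then $O$ is a product of punctured rational curves. Otherwise $z^2=\xi\eta$. Then $O$ is the complement, in the plane with coordinates $\xi$ and $z$, of the two axes and of finitely many curves $\xi=c$ and $z^2=c\xi$.

By symmetry, it remains to treat $i=j=1$. The relevant pieces are $Q\subseteq B_1$, with coordinate $u$, and $\Pi_1\subseteq B_2$, with coordinate $y$. The curve $\Gamma$ is $y=u^2$. Hence $O$ is a double cover
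$$
z^2=(y-u^2)\,g(u)\,h(y),
$$
where $g$ and $h$ are units. By Lemma~\ref{cover} for $B_1$, the unit $g$ has even order at all four punctures, so we may take $g=1$. By Lemma~\ref{cover}(ii) for $B_2$, the unit $h$ has odd order at $y=1$. So we may take $h=y-1$ or $h=y(y-1)$.

If $h=y-1$, put $w=z/(y-1)$. Then $y=(w^2-u^2)/(w^2-1)$, and $O$ is the complement in $\bA^2$ of the eight lines
$$
uw(u^2-1)(w^2-1)(w^2-u^2)=0.
$$

If $h=y(y-1)$, then $O$ is an open subset of the elliptic surface
$$
z^2=y(y-1)(y-u^2).
$$
Its singular fibers lie over $u=0,\infty,1,-1$ and have types $I_4,I_4,I_2,I_2$. It has a section and Euler number $12$, so it is rational, with Picard number $10$. The complement of $O$ consists of the singular fibers and the four $2$-torsion sections. These are rational curves. The zero section and the fiber components span a space of dimension $2+3+3+1+1=10$, so $O$ is elementary.
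\end{proof}

\begin{prop}\label{model}
There is a totally rational degeneration whose smooth fibers have ample canonical class, $K^2=368$, $\chi=44$ and $q>0$.
\end{prop}
\begin{proof}
Let $\mathcal S\to T$ be a family of stable curves of genus two, smooth away from $0$, whose special fiber consists of two nodal rational curves meeting at a point. Let $\Sigma$ be a nearby fiber, and let $\ell_1,\ell_2,\gamma$ be the vanishing cycles. The smooth locus of $\mathcal S_0$ is then $\Pi_1\sqcup\Pi_2$.

Let $\mathcal P\to\mathcal S$ be Knudsen's stabilization \cite[Section 2]{Knudsen} of $\mathcal S\times_T\mathcal S\to\mathcal S$ along the diagonal. It is a family of nodal curves, and the diagonal lifts to a section $\mathcal D$ in its smooth locus. It differs from $\mathcal S\times_T\mathcal S$ only over the points $(x,x)$ with $x$ a node. The pair $(\mathcal P,\mathcal P_0+\mathcal D)$ is toroidal. The strata contained in $\mathcal P_0$ are affine, and the two-dimensional ones are the surfaces $U_{ij}$.

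After a finite base change, the cover $X\to\Sigma\times\Sigma$ of Lemma~\ref{cover} extends to a family of covers over $T\setminus\{0\}$. Let $\mathcal W$ be the normalization of $\mathcal P$ in this family. After a further base change, $\mathcal W\to\mathcal P$ is unramified at the generic points of $\mathcal P_0$. By Abhyankar's lemma, $\mathcal W$ is toroidal and its strata are finite \'etale over those of $\mathcal P$. The two-dimensional strata of $\mathcal W_0$ are the surfaces of Proposition~\ref{pieces}. Every one-dimensional stratum lies in the closure of one of them, so it is a punctured rational curve.

Take a projective toroidal resolution of $\mathcal W$ that does not change the smooth fibers. The closure $\mathcal R$ of the ramification curves is then transverse to the strata of the special fiber. It remains so under the semistable reduction of \cite{KKMS}, applied to the special fiber. We obtain a semistable degeneration $\XX$ such that $\XX_0+\mathcal R$ is snc and $\XX$ is a toroidal modification of a base change of $\mathcal W$. For a component $V$ of $\XX_0$, let $D_V$ be its intersection with the rest of $\XX_0+\mathcal R$. Then $V\setminus D_V$ is a torus bundle over a stratum $O$ of $\mathcal W_0$.

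If $O$ is a point, then $(V,D_V)$ is toric. If $O$ is a curve, then $V$ is a toroidal compactification of a $\GG_m$-bundle over $O$, and the action of $\GG_m$ extends to $V$. In the second case every effective divisor is linearly equivalent to an invariant one. An invariant curve is either a component of $D_V$ or a fiber over $O$, and such a fiber is equivalent to the fiber over a puncture. So in both cases $V$ is rational, and $D_V$ consists of rational curves that generate the effective cone. Every ample class lies in the interior of this cone, and is therefore a positive combination of these curves.

If $O$ is a surface, then $V\setminus D_V=O$ is elementary. Only the positivity in Definition~\ref{totally_rational}(ii) remains to be arranged. Let $H$ be relatively ample on $\XX$, and let $M$ be the pullback of a relatively ample bundle on $\mathcal S\times_T\mathcal S$. Then $M|_V$ is the pullback of an ample class along a morphism $V\to\PP^1\times\PP^1$, under which the preimage of $U_{ij}$ is $O$. An ample class on $\PP^1\times\PP^1$ is a positive combination of all the curves in the complement of $U_{ij}$. Hence $M|_V$ is a positive combination of all the components of $D_V$. As these components span $\Pic(V)_\QQ$, the bundle $L=H\otimes M^N$ has the required property for $N\gg0$.

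The invariants are given by Remark~\ref{invariants}, and $q>0$ because $X$ maps onto $B_1$.
\end{proof}

We can now complete the proofs of the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
For $d=1$, combine Proposition~\ref{model} with Theorem~\ref{criterion}. Let $\XX\to T$ be the resulting Stanley-Reisner degeneration, with special fiber $Y_\Delta$. By Hochster's formula \cite[Theorem 5.3.8]{BH} and semicontinuity, $H^1(\Delta,\CC)\cong H^1(Y_\Delta,\OO)\neq0$. So for every $d$ there is a connected covering complex $\Delta'\to\Delta$ of degree $d$.

The covering is an isomorphism on links, so $Y_{\Delta'}\to Y_\Delta$ is finite \'etale. After replacing $T$ by an \'etale neighborhood of $0$, it extends to a finite \'etale cover $\XX'\to\XX$. The fibers of $\XX'$ are connected because $Y_{\Delta'}$ is connected and reduced. By Hochster's formula again, $H^1(Y_{\Delta'},\OO(1))=0$ and $Y_{\Delta'}$ is linearly normal. Thus, near $0$, the pullback of $\OO(1)$ embeds $\XX'$ as a Stanley-Reisner degeneration. Its smooth fibers have ample canonical class, and their invariants $K^2$ and $\chi$ are multiplied by $d$.
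\end{proof}

\begin{proof}[Proof of Theorem~\ref{Hodge}]
The scheme $Y_\Delta$ is Du Bois, and $\Gr_F^0H^i(Y_\Delta,\CC)$ has weight zero \cite[Corollary 3.11]{Ramkumar}. For a projective smoothing of a Du Bois scheme, the specialization map to the limit mixed Hodge structure $H^i_{\lim}$ is a morphism of mixed Hodge structures and an isomorphism on $\Gr_F^0$; see \cite{Steenbrink} and \cite[Theorem 1]{KLS}. So the Hodge numbers of $H^i_{\lim}$ satisfy $h^{0,j}=h^{j,0}=0$ for $j>0$. This settles $H^1_{\lim}$. For $H^2_{\lim}$, the logarithm of the monodromy also gives $h^{1,2}=h^{0,1}=0$, and hence $h^{2,1}=0$.

A minimal surface $X$ of general type with $K^2=9\chi$ is a ball quotient \cite{Yau}, and so are its deformations. Ball quotients are rigid \cite{CalabiVesentini}. Hence any degeneration of $X$ is locally trivial away from $0$, and its monodromy factors through the finite group $\mathrm{Aut}(X)$. Then $H^2_{\lim}$ is pure of weight two. If it is also of Hodge-Tate type, then $p_g(X)=0$.
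\end{proof}

\section{Examples}\label{Examples}
We end with three examples. The first two show what the cuts do, and the third explains why the curves must be rational.

\begin{example}
Let $V=\PP^2$ and $L=\OO(2)$, and let $\partial V=C_1+C_2$ consist of two lines meeting at $p$. Here $L(-\partial V)$ is already trivial. Lemma~\ref{collar} produces two scrolls $\PP(\OO(2)\oplus\OO)$ that share the ruling over the junction $p$. Cutting along $p$ splits a triangle off each of them. One more cut on each $C_i$ splits off two further triangles. The complex $K$ of Proposition~\ref{final} is the cone over a path with four edges, and its apex is the core. We recover the degeneration of the Veronese surface in $\PP^5$ to four planes with an $R_4$-point.
\end{example}

\begin{example}\label{ex_book}
Suppose that a double curve $A$ of $\XX_0$ contains three triple points. They become junctions, and each of the three cuts splits a triangle off every scroll with end $A$. Each such triangle keeps a ruling of the scroll as one of its sides, or is replaced in this role by a later triangle. All rulings of the scroll give the same edge of $K$, so this edge lies on at least three triangles. This happens in Proposition~\ref{model}, where some double curves cover a pair of pants. The corresponding singularities are excluded in Theorem~\ref{Zappa_thm}.
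\end{example}

\begin{example}
Let $Z\subseteq\PP^3$ be the union of two general quadrics. Its components are rational, but its double curve is elliptic. We have $\Gr_F^0H^2(Z,\CC)\cong H^2(Z,\OO_Z)\cong\CC$, while $W_0H^2(Z,\QQ)=0$. Both groups are preserved by square-free Gr\"obner degenerations, and they have the same dimension for a Stanley-Reisner scheme \cite[Theorem 1.5 and Corollary 3.11]{Ramkumar}. So $Z$ has no square-free initial ideal in any embedding.
\end{example}

\end{document}
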